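\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Movable singularities of second-order ordinary differential equations along curves of infinite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filipuk and Halburd proved that if the equation $y''=\sum_{n=0}^Na_n(z)y^n$ satisfies certain resonance conditions, then every movable singularity reached along a curve of finite length is algebraic. They asked whether other singularities can be reached along curves of infinite length. We show that they can, and at every point of the domain, unless the equation is equivalent to one with constant coefficients, to the first or second Painlev\'e equation, or to a square-root form of the fourth. We also replace the finite length hypothesis by a sharp one. Each of the remaining equations has an explicit rational exponent $p_*>1$ such that every movable singularity reached along a curve of finite $p$-variation is algebraic if $p\le p_*$, while this fails for every $p>p_*$.
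\end{abstract}

\section{Introduction}

Cauchy's theorem provides a local analytic solution of any regular initial value problem. When a solution of a nonlinear equation is continued analytically, it may become singular at a point where the equation itself is well behaved. The position of such a singularity depends on the initial data, and it is called \textit{movable}. For first-order algebraic equations all movable singularities are algebraic, by a classical theorem of Painlev\'e. For second-order equations the type of singularity can depend on the kind of curve along which the solution is continued. Smith \cite{smith} found that the equation
$$
y''+4y^3y'+y=0
$$
has only algebraic singularities at the ends of curves of finite length, but that some curves of infinite length end at non-algebraic singularities in the finite plane.

This paper concerns the equation
\begin{equation}
\label{original}
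y''=\sum_{n=0}^Na_n(z)y^n,\qquad N\ge2,
\end{equation}
where the $a_n$ are analytic in a domain $\Omega$ and $a_N$ has no zeros there. We say that \eqref{original} \textit{satisfies the resonance conditions} if, for every $z_0\in\Omega$ and every $c_0$ with $a_N(z_0)c_0^{N-1}=2(N+1)/(N-1)^2$, it has a formal solution
\begin{equation}
\label{series}
y(z)=\sum_{j=0}^\infty c_j(z-z_0)^{\frac{j-2}{N-1}}.
\end{equation}
A \textit{curve ending at $z_0$} is a continuous map $\gamma:[0,1]\to\Omega$ with $\gamma(1)=z_0$. Continuation along $\gamma$ always means analytic continuation along its restriction to $[0,1)$. Our starting point is the following result from \cite{fh}.

\begin{theorem} (Filipuk and Halburd)
\label{fhthm}
Suppose that \eqref{original} satisfies the resonance conditions. Let a solution $y$ be continued along a curve $\gamma$ ending at a singularity $z_0\in\Omega$. If $\gamma$ has finite length, then $y$ is given near $z_0$ by a convergent series \eqref{series}. If $y$ has no such expansion, then $z_0$ is an accumulation point of singularities of this type, reached from $\gamma$ along segments arbitrarily close to $z_0$.
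\end{theorem}

Whether the last alternative ever occurs was left open in \cite{fh}. We settle this for every equation in the class, and we determine how irregular the curve has to be. Recall that $\gamma$ has \textit{finite $p$-variation}, where $1\le p<\infty$, if the sums $\sum_i|\gamma(\tau_{i+1})-\gamma(\tau_i)|^p$ over all partitions of $[0,1]$ are bounded. For $p=1$ this means finite length, and the condition becomes weaker as $p$ increases. By convention every curve has finite $\infty$-variation. We call two equations \textit{equivalent} if they are related locally by a transformation
\begin{equation}
\label{transf}
y=f(z)\tilde y+g(z),\qquad \dd\tilde z=C f(z)^{-2}\dd z,
\end{equation}
with $f$ and $g$ analytic, $f\ne0$, and $C$ a non-zero constant.

\begin{theorem}
\label{main}
Suppose that \eqref{original} satisfies the resonance conditions. Let $\kappa\in\{3,4,\ldots\}\cup\{\infty\}$ be the invariant of the equation defined in \eqref{kappa} below, and put
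$$
p_*=1+\frac{2\kappa}{N-1}.
$$
\begin{enumerate}
\item
We have $\kappa=\infty$ if and only if \eqref{original} is equivalent to an equation with constant coefficients or to one of
\begin{equation}
\label{exceptional}
\begin{gathered}
y''=6y^2+z,\qquad y''=2y^3+zy+\alpha,\\
y''=\tfrac34y^5+2zy^3+(z^2-\alpha)y,
\end{gathered}
\end{equation}
where $\alpha$ is a constant. In all other cases $\kappa\le N+9$.
\item
Let a solution $y$ be continued along a curve of finite $p_*$-variation ending at $z_0\in\Omega$. Then either $y$ is analytic at $z_0$ or it is given near $z_0$ by a convergent series \eqref{series}.
\item
Let $\kappa<\infty$ and let $z_0$ be any point of $\Omega$. Then there is a non-empty open set of local solutions, each of which can be continued to a non-algebraic singularity at $z_0$ along a curve that has finite $p$-variation for every $p>p_*$.
\end{enumerate}
\end{theorem}

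Thus the accumulation of singularities allowed by theorem \ref{fhthm} takes place for every equation in the class except those listed in part 1. Part 2 strengthens theorem \ref{fhthm} in every degree, since $p_*\ge(N+5)/(N-1)$. Some values of the exponent are
$$
\begin{array}{lll}
y''=y^N+z, & N\ge4: & p_*=(3N-1)/(N-1),\\[1mm]
y''=y^N+zy+\alpha, & N\ge6: & p_*=3,\\[1mm]
y''=\frac52(y^4-3zy^2+z^2): & & p_*=7.
\end{array}
$$

Up to scaling, the first two families contain the equations for which Shimomura \cite{sh07,sh08} proved the quasi-Painlev\'e property along rectifiable curves. Analogues of theorem \ref{fhthm} were later obtained for Li\'enard and rational equations by Filipuk and Halburd \cite{fh2,fh3}, and for polynomial Hamiltonian systems by Kecker \cite{kecker}. Kecker and Filipuk \cite{kf} and Dell'Atti and Kecker \cite{dk} developed an approach through spaces of initial conditions. All of these results concern curves of finite length. We know of no earlier example of a non-algebraic movable singularity under the hypotheses of theorem \ref{fhthm}.

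The proof has three ingredients.
\begin{itemize}
\item[\textit{i.}]
A modified energy $W$ leads to a regular system near $y=\infty$, so a singularity can be non-algebraic only if $W\to\infty$. This is the method of \cite{sh07,fh}, written in coordinates in which $W$ has a closed form.
\item[\textit{ii.}]
When the energy is large, a rescaled solution follows the curve $Y^2=X^{N+1}+1$, and the changes in $z$ and in the energy around a loop are governed by periods. This idea goes back to Boutroux \cite{boutroux}. It is also related to the study of dense branching by the poly-Painlev\'e test (see \cite{ck}).
\item[\textit{iii.}]
We construct an approximate first integral $J$, in general not holomorphic, and find the first term in its variation that cannot be removed. The size of this term gives part 2. Its periods allow us to increase the energy indefinitely while $z$ converges, which gives part 3.
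\end{itemize}
Apart from theorem \ref{fhthm}, the only special result that we quote is that all solutions of the first, second and fourth Painlev\'e equations are meromorphic in $\mathbb{C}$ \cite{gls}.

Section 2 expresses the resonance conditions in closed form, defines $\kappa$ and proves part 1. In section 3 we construct $J$ and prove part 2. Part 3 is proved in section 4, and section 5 contains some closing remarks.

\section{Series expansions and the critical exponent}

\subsection{Canonical form}

Put $m=N+1$ and $h=m/2+1$. As in \cite{fh}, we choose $f$ in \eqref{transf} so that the leading coefficient becomes constant, here $m/2$. We then choose $g$ so that the next coefficient vanishes. On a small disc $\Delta$ about a given point, the equation takes the form
\begin{equation}
\label{canonical}
y''=\tfrac12V_y(z,y),\qquad V(z,y)=y^m+\sum_{k=0}^{m-2}v_k(z)y^k,
\end{equation}
with coefficients analytic on the closure of $\Delta$. The transformation preserves the form of \eqref{series} and the finiteness of $p$-variation, so it is enough to study \eqref{canonical}.

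For large $y$ let $x=V^{1/m}=y+O(1/y)$, and write the inverse function as
\begin{equation}
\label{phi}
y=\varphi(z,x)=x+\sum_{w\ge2}s_w(z)x^{1-w}.
\end{equation}
For $2\le w\le m$, the quantity $s_w+v_{m-w}/m$ is a polynomial in the $v_k$ with $k>m-w$. Hence $s_2,\ldots,s_m$ determine $V$. Up to normalization they are the flat coordinates on the space of polynomials (see \cite{dubrovin}). Since $v_0$ does not appear in the equation, we choose it so that $s_m=0$. The forms $y\,\dd V$ and $y^2\dd V$ at fixed $z$ have no residue at infinity. Writing them in terms of $x$ therefore gives
\begin{equation}
\label{srel}
s_m=s_{m+1}=0,\qquad 2s_{m+2}=-\sum_{w=3}^{m-1}s_ws_{m+2-w}.
\end{equation}
When $m$ is odd we put $s_h=0$, and all terms with index $h$ or $h+m$ are to be ignored.

Let $q=y'$ and $H=q^2-V$. From $V_y\varphi_x=mx^{m-1}$ and $V_z=-V_y\varphi_z$ we find that, along a solution,
\begin{equation}
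\label{basic}
\varphi_x\,\dd x=(q-\varphi_z)\,\dd z,\qquad
2\varphi_x\,\dd q=mx^{m-1}\dd z,\qquad
\dd H=2\varphi_z\,\dd q.
\end{equation}

\subsection{The resonance conditions in closed form}

Define
\begin{equation}
\label{Wdef}
W=H-qG,\qquad G(z,x)=m\sum_{2\le w<h}\frac{s_w'(z)}{h-w}\,x^{1-w}.
\end{equation}
Equations \eqref{basic} and $q^2=x^m+qG+W$ give
$$
(q-\varphi_z)\frac{\dd W}{\dd x}
=m\sum_{w\ge h}s_w'x^{m-w}-WG_x-q\left[(G-\varphi_z)G_x+G_z\varphi_x\right].
$$
Now put $x=u^{-2}$. In the region $z\in\Delta$, $|u|<u_0$, $|u^{2m}W|<1/2$, with $u_0$ small, we have
$$
u^mq=\tfrac12u^mG\pm\left(1+u^{2m}W+\tfrac14u^{2m}G^2\right)^{1/2}.
$$
Here $G$ and $\varphi_z$ are $O(u^2)$, $G_x=O(u^4)$ and $G_z\varphi_x=2ms_2''u^2/(m-2)+O(u^4)$. It follows that
\begin{equation}
\label{usystem}
\frac{\dd z}{\dd u}=\mp2u^{m-3}M_0,\qquad
\frac{\dd W}{\dd u}=\frac{\lambda_\pm(z)}{u}+M_1+u^{m+1}WM_2,
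\end{equation}
where the $M_j$ are bounded analytic functions of $(z,u,u^{2m}W)$, $M_0(z,0,0)=1$, and
$$
\lambda_\pm=-\frac{4m}{m-2}s_2''\mp2ms_h'.
$$

For a formal solution \eqref{series}, $z$ is a power series in $u$ and $W$ is a Laurent series in $u$, and $u^{2m}W$ vanishes at $u=0$. If $W$ had a pole, the left side of the second equation in \eqref{usystem} would have a pole of higher order than the right side. So $W$ is a power series, and hence $\lambda_\pm(z_0)=0$. When $m$ is even the sign is $\lim q/y^{m/2}=-2c_0^{1-m/2}/(m-2)$, and both signs occur as $c_0$ varies.

Conversely, if $\lambda_\pm$ vanish identically then \eqref{usystem} is regular at $u=0$. A solution with $z(0)=z_0$ satisfies $z-z_0\sim\mp2u^{m-2}/(m-2)$. Inversion gives a convergent series \eqref{series}, and every possible $c_0$ arises from some choice of sign and root. We have obtained the following.

\begin{lemma}
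\label{reslemma}
Equation \eqref{canonical} satisfies the resonance conditions if and only if $s_2''=s_h'=0$. In that case $\lambda_\pm=0$, and every solution of \eqref{usystem} that is analytic at $u=0$ gives a convergent series \eqref{series} about $z(0)$.
\end{lemma}

From now on we assume these conditions, and we denote the constant $s_2'$ by $A$.

\subsection{The invariant $\kappa$}

Call an integer $w\ge3$ \textit{admissible} if $w-1$ is not congruent modulo $m$ to any of $0$, $1$, $-1$, $m/2$. Put
$$
\sigma_w=s_w\quad(w\ne m+4),\qquad \sigma_{m+4}=s_{m+4}-\frac{2A^2}{(m-2)^2}\,s_2,
$$
and define
\begin{equation}
\label{kappa}
\kappa=\inf\Big(\{w:\sigma_w'\not\equiv0\}\cup\{w+2:A\sigma_w\not\equiv0\}\Big),
\end{equation}
where $w$ runs through the admissible integers and $\inf\emptyset=\infty$.

Two canonical forms of the same equation differ by a constant scaling of $y$ and an affine change of $z$. This multiplies each $\sigma_w$ by a non-zero constant. By the identity theorem, $\kappa$ is therefore independent of the choice of canonical form and of the disc $\Delta$.

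\vskip 5mm

\noindent{\bf Proof of theorem \ref{main}, part 1}

Every $w\ne h$ with $3\le w\le m-1$ is admissible. So if $A=0$, then either $\kappa\le m-1$, or $V$ is independent of $z$ and $\kappa=\infty$. Suppose from now on that $A\ne0$.

If $m=3$ or $m=4$, there are no admissible integers and $\kappa=\infty$. By lemma \ref{reslemma}, the equation reduces by scaling and translation to the first or second equation in \eqref{exceptional}.

Let $m\ge5$. If $s_w\not\equiv0$ for some admissible $w\le m-1$, then $\kappa\le m+1$. In the remaining case put $a=s_2$, $s=s_h$ and $y=\xi+a/\xi$. We claim that $V=V_0+V_1$, where
$$
V_0=\xi^m+(a/\xi)^m,\qquad V_1=-ms\,\frac{\xi^{m/2}-(a/\xi)^{m/2}}{\xi-a/\xi}.
$$
These are polynomials in $y$ of Chebyshev type, with $V_1=0$ for odd $m$. The solution of $V_0=x^m$ has $\xi=x(1+O(x^{-2m}))$, so it is $y_0=x+a/x+O(x^{1-2m})$. By Lagrange's formula, the solution of $V_0+V_1=x^m$ is
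$$
y=y_0+\sum_{n\ge1}\frac{(-1)^n}{n!}\left(\frac{x^{1-m}}{m}\frac{\partial}{\partial x}\right)^{n-1}
\frac{V_1^n}{\partial_yV_0}\bigg|_{y=y_0}.
$$
The first two terms of the sum are
$$
s\,(x^m+2a^{m/2})^{-1/2}\qquad\mbox{and}\qquad
-\frac{s^2}{2}\sum_{i\ge0}(2i+1)a^ix^{-m-1-2i}+O(x^{-2m-1}).
$$
The $n$th term is $O(x^{1-nh})$, and its coefficient of $x^{1-nh}$ is independent of $z$. Thus $V_0+V_1$ has the same coefficients $s_2,\ldots,s_m$ as $V$, which proves the claim. Note that the term $n=1$ contributes to no admissible $s_w$.

If $m=6$, the equation is $y''=3y^5-12ay^3+(9a^2-6s)y$, which reduces by scaling and translation to the third equation in \eqref{exceptional}. For this equation $V$ is even, so $s_w=0$ for odd $w$. All admissible $w$ are odd when $m=6$, and so $\kappa=\infty$.

If $m\ne6$, then $m+4$ is admissible and
$$
\sigma_{m+4}=-\left(\frac32s^2+\frac{2A^2}{(m-2)^2}\right)a.
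$$
Hence $\kappa=m+4$ unless the bracket vanishes. If it vanishes then $s\ne0$, so $m$ is even and $m\ge8$. For $m\ne10$, the index $m+6$ is admissible and $s_{m+6}=-\frac52s^2a^2$, so $\kappa\le m+6$. For $m=10$, the index $18$ is admissible and $s_{18}=-\frac72s^2a^3+\mbox{const}$, so $\kappa\le18$.
\hfill$\Box$

\vskip 5mm

The bounds just obtained show that, whenever $\kappa$ is finite,
\begin{equation}
\label{bounds}
m\ge5,\qquad \kappa<2m,\qquad \nu:=2\kappa-4<3(m+2).
\end{equation}
The non-admissible integers $w$ with $3\le w<2m$ are $h$, $m$, $m+1$, $m+2$ and $h+m$.

\section{Curves that end at algebraic singularities}

In sections 3.1 and 3.2 we assume that $\kappa<\infty$.

\subsection{The equation at large energy}

Introduce variables $\eps$, $X$, $Y$ by
$$
H=\eps^{-2m},\qquad x=\eps^{-2}X,\qquad q=\eps^{-m}Y.
$$
The point $(X,Y)$ lies on the affine curve $\mathcal C:\ Y^2=X^m+1$. Let $\mathcal K$ be the compact subset $1/20\le|X|\le20$ of $\mathcal C$. There $Y$ is a local coordinate, and we put
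$$
\beta_j=X^{-j}\dd Y,\qquad \omega=\frac{\dd X}{Y}=\frac2m\beta_{m-1}.
$$
For $(X,Y)\in\mathcal K$ and small $\eps$, equations \eqref{basic} become
\begin{equation}
\label{scaled}
\dd z=\frac{\eps^{m-2}\varphi_x}{1-\psi Y}\,\omega,\qquad
\frac{\dd\eps}{\eps}=-\frac{\psi\,\dd Y}{m(1-\psi Y)},
\end{equation}
where
\begin{gather*}
\psi=\eps^m\varphi_z=\sum_{w\ge2}s_w'\eps^{m+2w-2}X^{1-w},\\
\varphi_x=1+\sum_{w\ge2}(1-w)s_w\eps^{2w}X^{-w}.
\end{gather*}

By a \textit{step} we mean a solution of \eqref{scaled} over a path in $\mathcal K$ whose length is at most a fixed constant. Its initial values $(z_1,\eps_1)$ are to have $z_1$ in a fixed compact subset of $\Delta$ and $\eps_1\ne0$ sufficiently small. Such a solution exists over the whole path and satisfies
\begin{equation}
\label{step}
z-z_1=\eps_1^{m-2}\left(\int\omega+O(\eps_1)\right),\qquad \eps=\eps_1\left(1+O(\eps_1^{m+2})\right).
\end{equation}
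It describes the analytic continuation of a solution of \eqref{canonical} along an arc of length $O(|\eps_1|^{m-2})$.

We will need the periods of the forms $\beta_j$, which are classical. The map $Y:\mathcal C\to\mathbb{C}$ is branched only over $\pm1$. So $\mathcal C$ deformation retracts onto the union of the $m$ arcs
$$
\ell_k:\quad X=e^{\ii\pi(2k+1)/m}(1-Y^2)^{1/m},\qquad -1\le Y\le1.
$$
Hence $H_1(\mathcal C,\mathbb{R})$ consists of the sums $\Gamma=\sum_{k=0}^{m-1}n_k\ell_k$ with $\sum n_k=0$. Put $\hat\Gamma(j)=\sum n_ke^{-2\pi\ii jk/m}$. Then $\hat\Gamma(-j)$ is the complex conjugate of $\hat\Gamma(j)$, and the complex numbers $\hat\Gamma(j)$ with $1\le j<m/2$ can be prescribed independently. For $1\le j\le m-1$, the form $\beta_j$ is holomorphic on $\mathcal C$ and
\begin{equation}
\label{periods}
\int_\Gamma\beta_j=b_j\hat\Gamma(j),\qquad b_j\ne0,
\end{equation}
with $b_j=e^{-\ii\pi j/m}\int_{-1}^1(1-Y^2)^{-j/m}\dd Y$. For every integer $j$ we have
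\begin{equation}
\label{reduction}
m\,\dd(YX^{-j})=(m-2j)\beta_j-2j\beta_{j+m}.
\end{equation}
This shows that $\beta_{3m/2}$ is exact. It also shows that, for loops in $\mathcal K$, a formula \eqref{periods} with $b_j\ne0$ holds whenever $j+1$ is admissible and less than $2m$.

Finally, \eqref{periods} shows that the periods of $\beta_1$ are proportional to those of $\overline\omega$. So there are a constant $\lambda\ne0$ and a smooth single-valued function $\Theta$ on $\mathcal C$ such that
\begin{equation}
\label{theta}
\beta_1-\lambda\overline\omega=\dd\Theta.
\end{equation}

\subsection{An approximate first integral}

All one-forms in this section are restricted to a step. A form is $O(\eps^k)$ if its ratio to $\dd Y$ is uniformly $O(|\eps|^k)$. We write $\theta_1\simeq\theta_2$ if
$$
\theta_1-\theta_2=\dd F+O(\eps^{\nu+1})
$$
for some bounded single-valued function $F(z,\eps,X,Y)$ that does not depend on the step.

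Put $t=\eps^{m+2}$ and $T=1/t$. By \eqref{bounds}, $t^3=O(\eps^{\nu+1})$. From \eqref{scaled},
\begin{equation}
\label{dT}
(1-\psi Y)\,\dd T=\frac{m+2}{m}\sum_{w\ge2}s_w'\eps^{2w-4}\beta_{w-1}.
\end{equation}
Let $c=(m+2)A/m$. Let $F_1=(m+2)\sigma_\kappa'/m$ if $\kappa$ is admissible, and $F_1=0$ otherwise. We first show that
\begin{equation}
\label{Tfinal}
\dd T\simeq c\beta_1+F_1(z)\eps^\nu\beta_{\kappa-1}.
\end{equation}
If $A=0$ this is immediate, because the first non-zero term in \eqref{dT} is the one with $w=\kappa$.

Suppose then that $A\ne0$, and translate $z$ so that $s_2=Az$. By \eqref{srel}, $s_{m+2}$ is constant if $\kappa\ge m$. Hence $s_w'=0$ for $3\le w<\min(\kappa,m+4)$, and the terms with $w\ge3$ in \eqref{dT} add up to $O(\eps^\nu)+O(t^2)$. Put
$$
U=\frac{AY}{X},\qquad B=\frac{(m+2)A^2}{2(m-2)}X^{m-2},\qquad\mbox{so that}\quad \dd B=cU\beta_1.
$$
Then $\psi Y=Ut+O(\eps^{\nu+1})$, and \eqref{dT} gives
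\begin{gather}
\label{dT2}
\dd T=c\beta_1+t\,\dd B+ct^2U^2\beta_1+\frac{m+2}{m}\sum_{w=3}^{\kappa}s_w'\eps^{2w-4}\beta_{w-1}+O(\eps^{\nu+1}),\\
\label{dt}
\dd t=-ct^2\beta_1+O(\eps^{\nu+1}).
\end{gather}
Let $F$ be an analytic function on $\mathcal K$. Integration by parts, using \eqref{scaled} and \eqref{dt}, gives three rules.
\begin{itemize}
\item[(a)]
For analytic $f$ and $k\ge0$, we have $f(z)\eps^k\dd F\simeq0$ if $k+m-2>\nu$. By \eqref{bounds} this covers $k=\nu$, $k=3m-2$ and all $k\ge2m+8$.
\item[(b)]
$t^2\dd F\simeq0$ and $t^2\beta_1\simeq0$.
\item[(c)]
$t\,\dd F\simeq ct^2F\beta_1$.
\end{itemize}

By (c), the second and third terms on the right of \eqref{dT2} can be replaced by $ct^2(B+U^2)\beta_1$. We apply \eqref{reduction} with $j=3-m$ and then with $j=3$. Modulo exact forms on $\mathcal K$, this gives
\begin{equation}
\label{key}
\begin{aligned}
(B+U^2)\beta_1&=A^2\left(\frac{3m-2}{2(m-2)}\beta_{3-m}+\beta_3\right)\\
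&\equiv\frac{(6-m)A^2}{3(m-2)^2}\beta_3\equiv-\frac{2A^2}{(m-2)^2}\beta_{m+3}.
\end{aligned}
\end{equation}
In view of (b), the effect of these two terms is to replace $s_{m+4}$ by $\sigma_{m+4}$:
$$
\dd T\simeq c\beta_1+\frac{m+2}{m}\sum_{w=3}^\kappa\sigma_w'\eps^{2w-4}\beta_{w-1}.
$$
(If $\kappa<m+4$, the correction is $O(\eps^{\nu+1})$.) In this sum the terms with $w=h,m,m+1,m+2$ vanish, as do those with admissible $w<\kappa$. The term with $w=h+m$ is removed by (a), since $\beta_{3m/2}$ is exact. This proves \eqref{Tfinal}.

To cancel the term $c\beta_1$ when $A\ne0$, we need a second function, $K=z\eps^{2-m}$. Note that $Kt=z\eps^4$ is bounded. From \eqref{scaled},
$$
(1-\psi Y)\,\dd K=\varphi_x\omega+\frac{m-2}{m}K\psi\,\dd Y.
$$
Write $\Lambda_wf=\big((2w-m-2)f+(m-2)zf'\big)/m$, so that $\Lambda_2s_2=\Lambda_hs_h=0$. Applying \eqref{reduction} to each term of $\varphi_x\omega$, we obtain
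\begin{gather}
\label{dK}
(1-\psi Y)\,\dd K=\omega+Kt\,\dd U+E,\\
E=\sum_{w\ge3}\eps^{2w}\left[s_w\,\dd(YX^{1-w})+(\Lambda_ws_w)\beta_{w-1}\right].\nonumber
\end{gather}
The terms of $E$ with $w>\kappa-2$ add up to $O(\eps^{\nu+1})$. For $3\le w<\kappa-2$, equations \eqref{srel} and \eqref{kappa} show that $s_w=0$ unless $w$ is one of $h$, $m+2$, $m+4$, $h+m$. In particular
$$
\dd K=\omega+Kt\,\dd U+O(t)+O(\eps^\nu).
$$

Since $Ut\,\dd K+Kt\,\dd U=\dd(KtU)+KUt^2\dd T$, equations \eqref{dK} and \eqref{dT2} give
$$
\dd K\simeq\omega+E+Kt^2\dd B+cKt^3U^2\beta_1.
$$
Moreover,
$$
Kt^2\dd B\simeq-B\,\dd(Kt^2)\simeq-t^2B\omega-Kt^3B\,\dd U+2cKt^3B\beta_1.
$$
Here $B\omega$ is a constant multiple of $\beta_1$, so $t^2B\omega\simeq0$ by (b). Since $Kt^3=z\eps^{2m+8}$, rule (a) gives $-Kt^3B\,\dd U\simeq Kt^3U\,\dd B=cKt^3U^2\beta_1$. Using \eqref{key} and (a), we conclude that
\begin{align*}
\dd K&\simeq\omega+E+2cKt^3(B+U^2)\beta_1\\
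&\simeq\omega+E+\eps^{2m+8}\Lambda_{m+4}(\sigma_{m+4}-s_{m+4})\,\beta_{m+3}.
\end{align*}

Next consider the terms $\eps^{2w}s_w\dd(YX^{1-w})$ of $E$ with $w\le\kappa-2$. Those with $w=\kappa-2$ or $w\ge m+4$ are removed by (a). The one with $w=m+2$ has constant $s_w$ and is removed by (b). For $w=h$, rules (c) and (b) give
$$
s_ht\,\dd(YX^{1-h})\simeq cs_ht^2YX^{-h}\dd Y=\tfrac m2cs_ht^2X^{m/2-2}\dd X\simeq0.
$$
Therefore
$$
\dd K\simeq\omega+\sum_{w=3}^{\kappa-2}\eps^{2w}(\Lambda_w\sigma_w)\beta_{w-1}.
$$
The terms with $w=h,m,m+1$ vanish, as do those with admissible $w<\kappa-2$. The term with $w=h+m$ is removed by (a). The term with $w=m+2$ is a constant multiple of $t^2\beta_{m+1}$, which is removed by \eqref{reduction} with $j=1$ and (b). Hence
\begin{equation}
\label{Kfinal}
\dd K\simeq\omega+F_0\eps^\nu\beta_{\kappa-3},
\end{equation}
where $F_0=0$ unless $\kappa-2$ is admissible. If it is admissible, then $\sigma_{\kappa-2}$ is constant and $F_0=2(\kappa-2-h)\sigma_{\kappa-2}/m$, which vanishes only if $\sigma_{\kappa-2}$ does.

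Combining \eqref{theta}, \eqref{Tfinal} and \eqref{Kfinal}, and putting $F_2=-\overline{c\lambda}F_0$, we find that
$$
\dd\big(T-c\lambda\overline K\big)\simeq F_1(z)\eps^\nu\beta_{\kappa-1}+\overline{F_2\eps^\nu\beta_{\kappa-3}}.
$$
This also holds when $A=0$, with $c=F_2=0$. Let $J$ be $T-c\lambda\overline K$ minus the bounded function implicit in this relation. By \eqref{kappa}, $F_1$ and $F_2$ cannot both vanish identically. We collect these conclusions in a lemma.

\begin{lemma}
\label{Jlemma}
Let $\kappa<\infty$. There is a single-valued function $J(z,\eps,X,Y)=\eps^{-m-2}(1+O(\eps))$ such that, along every step,
\begin{equation}
\label{dJ}
\dd J=F_1(z)\eps^\nu\beta_{\kappa-1}+\overline{F_2\eps^\nu\beta_{\kappa-3}}+O(\eps^{\nu+1}).
\end{equation}
Here $F_1$ is analytic, $F_2$ is constant, and they are not both identically zero. Moreover, $F_1=0$ unless $\kappa$ is admissible, and $F_2=0$ unless $\kappa-2$ is admissible. In particular, a step multiplies $J$ by $1+O(|\eps_1|^\mu)$, where
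$$
\mu=\nu+m+2=(m-2)p_*.
$$
\end{lemma}

\subsection{Proof of theorem \ref{main}, part 2}

Let $\gamma$ have finite $p_*$-variation. Suppose that $y$ is singular at $z_0$ and has no expansion \eqref{series} there. We may discard any initial part of $\gamma$, so we assume that $\gamma$ lies close to the centre $z_0$ of $\Delta$.

So far $W$ has been defined only for large $y$. We extend it by setting $W=H-\chi(y)qG$, where $\chi$ is a continuous cut-off function that vanishes on a large disc and equals $1$ outside a larger one. Then
\begin{equation}
\label{qW}
q^2=V+W+O(|q|).
\end{equation}

\vskip 3mm

\noindent{\bf Claim 1:} $W\to\infty$ along $\gamma$.

Suppose that $W$ tends to a finite limit along a sequence $\tau_n\to1$. If $y$ is bounded on a subsequence, then so is $q$, by \eqref{qW}. Cauchy's theorem then shows that $y$ is analytic in discs of a fixed radius about these points $\gamma(\tau_n)$. Hence $y$ is analytic at $z_0$, contrary to assumption.

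So $y\to\infty$ along the sequence, and we may assume that the same sign in \eqref{usystem} applies for all $n$. The solutions $(z_n(u),W_n(u))$ of this regular system through the points in question exist on a fixed disc $|u|\le\delta$. There $z_n$ converges uniformly to a non-constant function with value $z_0$ at $u=0$. After decreasing $\delta$, we can therefore fix $n$ so large that $\gamma([\tau_n,1])$ does not meet the image of the circle $|u|=\delta$ under $z_n$.

The continuation along the rest of $\gamma$ stays on this solution, so $\gamma(\tau)=z_n(u(\tau))$ with $u$ continuous and $|u(\tau)|<\delta$. The cluster set of $u(\tau)$ as $\tau\to1$ is connected, contains $0$, and lies in the finite set $z_n^{-1}(z_0)$. Thus $u(\tau)\to0$, and lemma \ref{reslemma} gives an expansion \eqref{series}. This is again a contradiction, and the claim is proved.

\vskip 3mm

We can now dispose of the case $\kappa=\infty$. If the coefficients are constant, then $W=H$ is constant, contradicting claim 1. For the equations \eqref{exceptional}, either $y$ solves the first or second Painlev\'e equation, or $\eta=y^2$ solves the fourth Painlev\'e equation
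$$
\eta''=\frac{\eta'^2}{2\eta}+\frac32\eta^3+4z\eta^2+2(z^2-\alpha)\eta.
$$
So $y^2$ is meromorphic. The singularity can then be reached along a segment, and theorem \ref{fhthm} gives a contradiction.

Assume from now on that $\kappa<\infty$. By claim 1, we may take $|W|$ to be as large as we wish on all of $\gamma$. Put $r=|y|/|W|^{1/m}$. If $r$ is bounded and $W\to\infty$, then $H/W\to1$ by \eqref{qW}. If $r$ is also bounded away from zero, then $|X|/r\to1$.

\vskip 3mm

\noindent{\bf Claim 2:} If $r\notin[1/4,4]$ at some time, then there is a first later time at which $r\in[1/4,4]$. If initially $r\in[1/8,8]$, then the values of $(z,y,q)$ at these two times are joined by a step.

Let $|W|=\delta^{-2m}$ at the initial time, and suppose first that $r>4$. Then $|u|\le(\frac12+o(1))\delta$. Integrating \eqref{usystem} along segments shows that the solution through this point exists on the whole disc $|u|\le3\delta/4$. On this disc $z$ changes by $o(1)$ and $W$ changes by a factor $1+o(1)$, so the condition $|u^{2m}W|<1/2$ is preserved.

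As long as $r\ge4$, the continuation along $\gamma$ stays on this solution with $|u|\le(\frac12+o(1))\delta$, and so $W$ stays bounded. By claim 1, $r$ must return to $4$. If initially $r\le8$, then the initial and final values of $u$ lie in the annulus $\delta/3\le|u|\le2\delta/3$. They can be joined within it by a path of length $O(\delta)$, along which $(X,Y)\in\mathcal K$. Since $Y$ is bounded for $\delta/4\le|u|\le3\delta/4$, Cauchy's estimate gives $\dd Y/\dd u=O(1/\delta)$ on the path. So this path is a step.

If $r<1/4$, we use instead the system
$$
\frac{\dd z}{\dd y}=\frac1q,\qquad \frac{\dd H}{\dd y}=-\frac{V_z}{q},\qquad q=(H+V)^{1/2},
$$
on the disc $|y|\le\delta^{-2}/2$. There $|V|\le(\frac18+o(1))\delta^{-2m}$. So the solution exists on the whole disc, $z$ changes by $O(\delta^{m-2})$, and $H$ changes by $O(\delta^{2-m})=o(|H|)$. The previous argument now applies, with the annulus $1/10\le\delta^2|y|\le1/3$. This proves claim 2.

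\vskip 3mm

We now construct times $\tau_0<\tau_1<\cdots<1$ at which $r\in[1/4,4]$, together with values $\eps_i$ of $\eps$ at those times. Claim 2 provides $\tau_0$, and we choose any of the roots for $\eps_0$.

Given $\tau_i$, put $y=\eps_i^{-2}\hat y$ and $z=\gamma(\tau_i)+\eps_i^{m-2}\hat z$. The equation for $\hat y(\hat z)$ has uniformly bounded coefficients and initial values. By Cauchy's theorem there is a constant $c_1>0$, independent of $i$, such that $y$ is analytic on the closed disc
$$
|z-\gamma(\tau_i)|\le c_1|\eps_i|^{m-2}.
$$
For $c_1$ small enough, $r\in[1/8,8]$ on this disc and each radius is a step. Since $y$ is singular at $z_0$, the curve reaches the boundary of the disc at a first time $\tau_i'\in(\tau_i,1)$. Let $\tau_{i+1}\ge\tau_i'$ be the first time at which $r\in[1/4,4]$. By claim 2, the points at times $\tau_i$ and $\tau_{i+1}$ are joined by at most two steps. We define $\eps_{i+1}$ by continuation along them.

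Lemma \ref{Jlemma} shows that the corresponding values of $J$ satisfy $J_{i+1}/J_i=1+O(|\eps_i|^\mu)$. The intervals $(\tau_i,\tau_i')$ are disjoint, so
$$
\sum_i|\eps_i|^\mu=c_1^{-p_*}\sum_i|\gamma(\tau_i')-\gamma(\tau_i)|^{p_*}<\infty.
$$
Hence $J_i$ is bounded and $\eps_i\to0$. This contradicts $J_i=\eps_i^{-m-2}(1+O(\eps_i))$.
\hfill$\Box$

\section{Curves that end at non-algebraic singularities}

We now show that the leading terms of \eqref{dJ} can be used to make $J$ tend to infinity while $z$ tends to a prescribed point $z_0$. Since $F_1$ may vanish at $z_0$, we will approach this point at a logarithmic rate.

\vskip 5mm

\noindent{\bf Proof of theorem \ref{main}, part 3}

Fix the base point $P=(1,\sqrt2)\in\mathcal K$. Every integral homology class of $\mathcal C$ is represented by a loop in $\mathcal K$ based at $P$. Let $k\ge0$ be the smaller of the orders of vanishing of $F_1$ and $F_2$ at $z_0$, where the zero function has infinite order.

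Consider a step around a fixed loop of class $\Gamma$. Suppose that it starts with $\eps=|\eps|e^{\ii\theta}$ and $z=z_0+\eta+O(\eps^{m-2})$, where $\eta=1/\log|J|$. Then $z-z_0=\eta(1+o(1))$ throughout the step, and $\eps=o(\eta^k)$. So \eqref{step}, \eqref{periods} and \eqref{dJ} show that, as $\eps\to0$, the increments of $z$ and $\log J$ are
\begin{equation}
\label{increments}
\eps^{m-2}\big(Z(\Gamma)+o(1)\big)\qquad\mbox{and}\qquad \eta^k|\eps|^\mu\big(L_\theta(\Gamma)+o(1)\big),
\end{equation}
respectively, where
\begin{align*}
Z(\Gamma)&=e_0\hat\Gamma(-1),\\
L_\theta(\Gamma)&=e^{\ii(m+2)\theta}\left(e_1e^{\ii\nu\theta}\hat\Gamma(\kappa-1)+e_2e^{-\ii\nu\theta}\hat\Gamma(3-\kappa)\right).
\end{align*}
The constants satisfy $e_0\ne0$ and $(e_1,e_2)\ne(0,0)$.

We claim that for some $\theta_*$ the real linear map
$$
(Z,L_{\theta_*}):H_1(\mathcal C,\mathbb{R})\to\mathbb{C}^2
$$
is onto. By lemma \ref{Jlemma}, the index of each non-zero term of $L_\theta$ differs from $0$, $\pm1$ and $m/2$ modulo $m$. So the corresponding value of $\hat\Gamma$ can be prescribed independently of $\hat\Gamma(-1)$. This proves the claim unless both terms are present and their indices are equal or opposite modulo $m$. They cannot be opposite, because their sum is $2$. If they are equal, we choose $\theta_*$ so that $e_1e^{\ii\nu\theta_*}+e_2e^{-\ii\nu\theta_*}\ne0$, which is possible since $\nu>0$.

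Take a linear right inverse of this map and round its values to integral classes. This gives a constant $R>0$ such that for every $(\zeta_1,\zeta_2)\in\mathbb{C}^2$ there is an integral class $\Gamma$ with
\begin{equation}
\label{round}
|Z(\Gamma)-\zeta_1|\le R,\qquad |L_{\theta_*}(\Gamma)-\zeta_2|\le R.
\end{equation}
Finitely many classes suffice for $|\zeta_1|,|\zeta_2|\le5R$. Fix a loop for each of them. Fix also $\delta>0$ such that $|L_\theta(\Gamma)-L_{\theta_*}(\Gamma)|\le R/2$ for these classes whenever $|\theta-\theta_*|\le\delta$.

We construct successive steps around these loops. Write $z_i$, $\eps_i$, $J_i$, $\eta_i$ for the values at the start of the $i$th step, and use the branch $\arg J=-(m+2)\arg\eps+O(\eps)$. We will maintain the inequalities
\begin{equation}
\label{induction}
|z_i-z_0-\eta_i|<2R|\eps_i|^{m-2},\qquad |\arg J_i+(m+2)\theta_*|<\delta.
\end{equation}
There is a non-empty open set of initial values $(z_1,\eps_1)$ satisfying \eqref{induction} with $\eps_1$ as small as we wish. Indeed, take $\arg\eps_1=\theta_*$ and solve $z_1-z_0=\eta_1$ on a real interval by the intermediate value theorem. The surface $(X,Y)=P$ is transverse to the solutions, so these values determine an open set of solutions.

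Suppose that \eqref{induction} holds for some $i$. Choose the $i$th loop by \eqref{round} with
$$
\zeta_1=(z_0+\eta_i-z_i)\eps_i^{2-m},\qquad \zeta_2=3R(1\mp\ii),
$$
where the upper sign is taken if $\arg J_i+(m+2)\theta_*\ge0$ and the lower sign otherwise. Since $|\arg\eps_i-\theta_*|\le\delta$, equation \eqref{increments} gives
\begin{equation}
\label{growth}
\left|\log\frac{J_{i+1}}{J_i}-\eta_i^k|\eps_i|^\mu\zeta_2\right|\le2R\,\eta_i^k|\eps_i|^\mu.
\end{equation}
Thus $|J|$ increases, and so $\eps$ remains small. Also $\arg J$ moves in the direction of $-(m+2)\theta_*$ by less than $\delta$, which preserves the second inequality in \eqref{induction}. Finally, $\eta_{i+1}-\eta_i=O(|\eps_i|^\mu)=o(|\eps_i|^{m-2})$. So \eqref{increments} and \eqref{round} give
$$
|z_{i+1}-z_0-\eta_{i+1}|\le(R+o(1))|\eps_{i+1}|^{m-2},
$$
and the first inequality is preserved as well. The construction therefore continues indefinitely.

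By \eqref{growth}, the increments of $\log|J_i|$ lie between $R\eta_i^k|\eps_i|^\mu$ and $5R\eta_i^k|\eps_i|^\mu$. If $J_i$ were bounded, these increments would be bounded below by a positive constant, which is impossible. Hence $J_i\to\infty$, $\eps_i\to0$, and $\eta_i$ decreases to $0$. The $i$th step continues the solution along an arc of length $O(l_i)$, where $l_i=|\eps_i|^{m-2}$, and this arc lies within $O(l_i)$ of $z_0+\eta_i$. Together the arcs form a curve $\gamma$ ending at $z_0$.

Let $p>p_*$, so that $(m-2)p>\mu$. For some $b>0$ we then have
$$
l_i^p=O\left(|J_i|^{-b}\eta_i^k|\eps_i|^\mu\right)=O\left(|J_i|^{-b}\big(\log|J_{i+1}|-\log|J_i|\big)\right).
$$
Comparison with $\int^\infty e^{-bv}\dd v$ shows that $\sum l_i^p<\infty$.

On the $i$th arc write $\gamma=z_0+\eta_i+\tilde\gamma$. The step function formed by the $\eta_i$ is bounded and monotone, so it has finite $p$-variation. Now consider the increments of $\tilde\gamma$ over any partition. Those within the $i$th arc contribute $O(l_i^p)$ in total. An increment from the $i$th arc to a later $j$th arc contributes $O(l_i^p+l_j^p)$, and each index occurs in at most two such increments. Hence $\gamma$ has finite $p$-variation.

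At the points $z_i$ we have $(X,Y)=P$. So along this sequence $y\to\infty$ and $y'^2/y^m\to2$. For a series \eqref{series} this ratio tends to $1$, so $y$ has no such expansion at $z_0$. Any algebraic singularity can be reached along a segment, and so has the form \eqref{series} by theorem \ref{fhthm}. The singularity at $z_0$ is therefore not algebraic.
\hfill$\Box$

\section{Discussion}

For equation \eqref{original} the quasi-Painlev\'e property depends on the class of curves allowed. Along rectifiable curves it follows from the resonance conditions, which leave arbitrary functions in the equation when $N\ge4$. Along arbitrary curves, theorem \ref{main} shows that only the constant coefficient equations and the three equations \eqref{exceptional} remain from this class.

The simplest case is $y''=y^4+z$. Here the increments of $z$ and of the energy around a loop are given, to leading order, by the periods of the two holomorphic differentials on a curve of genus two. These periods form a lattice in $\mathbb{C}^2$, so the two increments can be controlled separately. In genus one there are too few cycles for this, in agreement with the meromorphy of the first two Painlev\'e transcendents.

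Part 3 of theorem \ref{main} produces an open set of solutions with non-algebraic singularities. We have not determined which individual solutions of an equation with $\kappa<\infty$ are free from them. Equations that fail the resonance conditions, for which logarithms appear through the term $\lambda_\pm/u$ in \eqref{usystem}, are also outside the scope of the theorem.

\end{document}
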